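# Thermo-osmosis beyond local hydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the thermo-osmotic flow of a gas in a slit with a wall potential, without assuming that hydrodynamics holds locally. We prove that the hydrodynamic slip coefficient of Proesmans and Frenkel follows from the linearized Boltzmann equation, with a relative error of first order in the mean free path. For a relaxation model with a square-well potential, we obtain the leading corrections and the barrier height at which the flow reverses. For a constant collision rate, we prove that an attractive potential of any shape, depth and range drives the gas from cold to hot, at every point and for every mean free path. We also determine the exact error of the excess-enthalpy route in this model, and show that this route can predict the wrong direction.

## I. Introduction

In a narrow pore, a temperature gradient along the walls is enough to set a fluid in motion. The size and even the direction of this flow are decided close to the wall, where a continuum description is hardest to justify.

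Proesmans and Frenkel [1] calculated the slip coefficient of an ideal gas with a square-well wall potential, assuming local hydrodynamics and thermodynamics. Their formula extends that of Derjaguin [2] and agrees with their simulations along three routes: Onsager reciprocity, the Green–Kubo relation and the excess-enthalpy force of Ref. [3]. Gases also show thermal creep, which needs no potential [4–6], and linear-response theory contains both mechanisms [7,8]. Surface forces in gas-filled capillaries were considered in Ref. [9]. Closest to the present work, Tsuji, Takita and Taguchi [10] developed a formal slip-flow theory for the Bhatnagar–Gross–Krook (BGK) equation, with a potential whose range is comparable to the mean free path. They computed the coefficients numerically for a power-law potential and found that repulsion can reverse the flow. To our knowledge, none of these studies proves an error bound or a sign rule in the presence of a potential.

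In this paper, we prove three results.

1. The formula of Ref. [1], extended to general potentials, is the small-mean-free-path limit of kinetic theory. This includes hard spheres and discontinuous potentials.
2. For the BGK gas in a square well, the slip and creep corrections have a closed form, which locates the flow reversal.
3. For the BGK gas with a constant collision rate, every attractive potential drives the flow towards the hot side, at every mean free path.

All three concern the linearized kinetic equation. A constant collision rate imitates the multi-particle collision dynamics of Ref. [1], but it is not that algorithm, and we do not recompute the simulation data.

Section II defines the transport coefficients. Section III introduces the model and derives the first two results. Section IV treats arbitrary mean free paths.

## II. Linear irreversible thermodynamics

We use units in which the particle mass and $k_BT$ equal one. The gas is driven along $x$ by a force $F$ per particle and by the thermal force $X=-\nabla T/T$. To linear order [11], the mean velocity per particle is

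$$\overline{v_x}=K_0F+KX. \tag{1}$$

In the notation of Ref. [1], $K=L_{21}/T$. A negative $K$ means flow from cold to hot.

The Onsager route obtains $K$ from the heat flux induced by $F$, with the bulk enthalpy subtracted. The Green–Kubo route writes this response as a time integral of an equilibrium correlation function. The excess-enthalpy route replaces the temperature gradient by a force $XU(y)$ per particle, where $U$ is the wall potential measured from its bulk value. We call the resulting coefficient $K_{\rm ex}$.

## III. Model system

### A. Model

The gas, in $d=2$ or $3$ dimensions, fills a symmetric slit of width $2h$. We consider the half $0<y<h$, with a diffusely reflecting wall at $y=0$ and a mirror at $y=h$. The potential is piecewise smooth, with bounded slope and finitely many jumps. We write

$$\rho=e^{-U},\qquad N=\int_0^h\rho\,dy,\qquad \xi=v_y,\qquad H=\xi^2/2+U.$$

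Angular brackets denote Maxwellian averages, and $(\phi,\phi')=\int_0^h\rho\langle\phi\phi'\rangle\,dy$.

The relative deviation $\phi$ from local equilibrium is odd in $v_x$ and obeys

$$\mathcal A\phi+\mathcal S\phi=s,\qquad \mathcal A=\xi\partial_y-U'\partial_\xi,\qquad \mathcal S=\frac{\kappa(y)}{\ell}\,\mathcal L. \tag{2}$$

Here $\ell$ sets the mean free path, $\mathcal L$ is the linearized collision operator, and $\kappa$ lies between two positive constants. The Boltzmann equation has $\kappa=\rho$. At the wall, $\phi=0$ for $\xi>0$. At the mirror, $\phi$ is even in $\xi$. At a jump of $U$, $\phi$ is continuous along the refracted or reflected trajectory.

The three ways of driving the gas correspond to the sources

$$s_P=v_x,\qquad s_{\rm ex}=v_xU,\qquad s_T=v_xU+v_x\frac{v^2-d-2}{2}. \tag{3}$$

Thus $NK=(s_P,\phi_T)$ and $NK_{\rm ex}=(s_P,\phi_{\rm ex})$.

We assume that $\mathcal L$ is self-adjoint, commutes with $\xi\to-\xi$ and annihilates $v_x$. For $\phi$ odd in $v_x$ and orthogonal to $v_x$, we require

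$$c\langle\phi^2\rangle\le\langle\phi\mathcal L\phi\rangle\le C\langle(1+|v|)\phi^2\rangle \tag{4}$$

with $c>0$. We also require that $\psi=\mathcal L^{-1}(v_x\xi)$ has $\langle(1+v^2)\psi^2+(\partial_\xi\psi)^2\rangle<\infty$. The Chapman–Enskog viscosity is then

$$\eta(y)=\ell\mu\rho/\kappa,\qquad \mu=\langle v_x\xi\psi\rangle.$$

For three-dimensional hard spheres, Eq. (4) is classical [12]. The condition on $\psi$ holds because the collision frequency grows like $1+|v|$ and the integral part of the symmetrized operator maps $L^2$ into $H^1$ (Ref. [13], Sec. 2).

The BGK operator, $\mathcal L\phi=\phi-v_x\langle v_x\phi\rangle$, also qualifies, with $\psi=v_x\xi$ and $\mu=1$. In this case, let $g(y,\xi)$ be the average of $v_x\phi$ over the velocity components parallel to the wall. Equation (2) reduces to

$$\mathcal Ag+\nu(g-u)=G,\qquad u=\langle g\rangle,\qquad \nu=\kappa/\ell, \tag{5}$$

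where $u$ is the flow velocity. The sources in Eq. (3) give $G=1$, $U$ and $H-\frac12$, respectively.

We shall use the standard reciprocity identity for Eq. (5). Let $k$ be a solution without source, and put $k^\dagger(y,\xi)=k(y,-\xi)$. The collision terms cancel in $\langle\mathcal A(gk^\dagger)\rangle$, so

$$\frac{d}{dy}\left(\rho\langle\xi gk^\dagger\rangle\right)=\rho\langle Gk^\dagger\rangle. \tag{6}$$

### B. Onsager coefficients

We split $\phi=e+o$ into parts that are even and odd in $\xi$. Since $s$ is even, $o=-\mathcal S^{-1}\mathcal Ae$ and $\mathcal Ao+\mathcal Se=s$. At the wall, $\xi o=-|\xi|e$. Integration by parts along trajectories gives the weak form $a(e,f)=(s,f)$, with

$$a(e,f)=(e,\mathcal Sf)+(\mathcal Ae,\mathcal S^{-1}\mathcal Af)+\rho(0)\langle|\xi|ef\rangle_{y=0}. \tag{7}$$

The test functions $f$ are even in $\xi$, odd in $v_x$, absolutely continuous along trajectories, and have $a(f,f)<\infty$.

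The form $a$ is symmetric, and it satisfies

$$(f,f)\le C(\ell+\ell^{-1})\,a(f,f). \tag{8}$$

To see this, note that the first term of Eq. (7) controls $f-v_x\langle v_xf\rangle$. Next, consider the trajectories with $1<H-\sup U<2$, $1<|v_x|<2$ and, if $d=3$, $|v_z|<1$. They connect the wall to the mirror with speeds bounded above and below. Integrating $\mathcal Af$ from the wall bounds $f$ on them by the last two terms of Eq. (7). Their Maxwellian weight is bounded below at every $y$, so $\langle v_xf\rangle$ is controlled as well.

The Lax–Milgram theorem now gives a unique solution. Moreover,

$$NK=(s_P,e_T)=a(e_P,e_T)=(s_T,e_P), \tag{9}$$

which is the Onsager relation.

### C. Navier–Stokes limit

For a bounded force profile $F(y)$, let $e_F$ be the even solution with source $v_xF$. The Stokes equation with a no-slip wall predicts the stress and the flow

$$P_F(y)=\int_y^h\rho F\,dy',\qquad f_F=v_x\int_0^y\frac{P_F}{\eta}\,dy'.$$

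We shall show that, for $\ell\le1$, the error $\delta_F=e_F-f_F$ obeys

$$a(\delta_F,\delta_F)\le C\|F\|_\infty^2. \tag{10}$$

Here $C$ depends on $h$, $\mathcal L$, the bounds on $\kappa$, $|U|$ and $|U'|$, and the number of jumps, but not on $\ell$. We use a complementary trial function in the manner of Prager and Synge [14]. Variational methods for rarefied gases go back to Ref. [15].

The odd part associated with $f_F$ is

$$o_0=-\mathcal S^{-1}\mathcal Af_F=-\frac{P_F\psi}{\rho\mu}.$$

It is not continuous along trajectories that meet a jump. We repair this by letting only fast particles carry the stress near the jumps. Define

$$\beta=c_0\,v_x\,{\rm sgn}(\xi)\,\mathbf 1_{H>\sup U}.$$

The flux measure $\rho|\xi|e^{-\xi^2/2}d\xi=e^{-H}dH$ does not depend on $y$. We can therefore choose the constant $c_0$ such that $\rho\langle v_x\xi\beta\rangle=1$ everywhere. Also, $\mathcal A\beta=0$.

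Let $\chi(y)$ be the smaller of $1$ and the distance to the nearest jump divided by $\ell$, and put

$$\tilde o=-P_F\left[\chi\frac{\psi}{\rho\mu}+(1-\chi)\beta\right].$$

This function is continuous along trajectories and vanishes at the mirror. It satisfies $\rho\langle v_x\xi\tilde o\rangle=-P_F$. Hence the residual $r=v_xF-\mathcal A\tilde o$ is orthogonal to $v_x$ at each $y$.

Because $\mathcal Sf_F=0$ and $f_F$ vanishes at the wall, integration by parts gives

$$a(\delta_F,f)=(r,f)+(o_0-\tilde o,\mathcal Af)-\rho(0)\langle\xi\tilde of\rangle_{y=0}.$$

Taking $f=\delta_F$ and using the Cauchy–Schwarz inequality, we find

$$a(\delta_F,\delta_F)\le(r,\mathcal S^{-1}r)+\big(o_0-\tilde o,\mathcal S(o_0-\tilde o)\big)+\rho(0)\langle|\xi|\tilde o^2\rangle_{y=0}.$$

We estimate the three terms for $\|F\|_\infty=1$.

- The layers where $\chi<1$ have total width $O(\ell)$. We have $\langle r^2\rangle=O(\ell^{-2})$ inside them and $\langle r^2\rangle=O(1)$ outside. Since $\mathcal S^{-1}=O(\ell)$, the first term is bounded.
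- The function $o_0-\tilde o$ is supported in the layers, so the second term is $O(\ell^{-1}\cdot\ell)$.
- The wall term is bounded because $P_F(0)$ is.

This proves Eq. (10).

We now take $F=1$ and $F=U$. Bilinearity gives

$$NK_{\rm ex}=a(e_1,e_U)=(v_x,f_U)+(v_xU,f_1)-a(f_1,f_U)+a(\delta_1,\delta_U).$$

Each of $(v_x,f_U)$, $(v_xU,f_1)$ and $a(f_1,f_U)$ equals $\int_0^hP_1P_U/\eta\,dy$. The last term is $O(\|U\|_\infty)$ by Eq. (10).

Finally, $s_T-s_{\rm ex}$ is orthogonal to $v_x$. Equation (9) therefore gives $N(K-K_{\rm ex})=(s_T-s_{\rm ex},\delta_1)$. This is $O(\sqrt\ell)$, by the Cauchy–Schwarz inequality and the first term of Eq. (7). We have proved the following.

**Result 1.** *Under the assumptions of Sec. III A, and for $\ell\le1$,*

$$|K-K_{\rm hyd}|\le C\left(\|U\|_\infty+\sqrt\ell\right),\qquad K_{\rm hyd}=\frac1N\int_0^h\frac{P_1P_U}{\eta}\,dy. \tag{11}$$

As $K_{\rm hyd}$ is proportional to $1/\ell$, the relative error is $O(\ell)$ whenever $K_{\rm hyd}\ne0$.

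### D. Square-well potential

Let $U=-\Delta$ for $y<\lambda$ and $U=0$ for $\lambda<y<h$. A negative $\Delta$ describes a barrier. With $D=(h-\lambda)e^{-\Delta}$, and with the subscript $W$ denoting values in the well, Eq. (11) gives

$$K_{\rm hyd}=-\frac{\Delta\rho_W\lambda^2(2\lambda+3D)}{6\eta_W(\lambda+D)}. \tag{12}$$

This is the coefficient $L_{21}/T$ of Ref. [1].

To find the corrections, we use the BGK operator with $\kappa=\rho^\alpha$ and $0\le\alpha\le1$. This covers both a constant rate and the rate of Ref. [10]. The mean free path in the well is $\ell_W=\ell e^{-\alpha\Delta}$, and $\eta_W=\rho_W\ell_W$. We let $\ell\to0$ at fixed $\lambda$ and $h$. All estimates are uniform for $|\Delta|\le\Delta_0$.

We need two classical half-space solutions [5,16]. The problem

$$\xi\partial_Yk=\langle k\rangle-k\quad(Y>0),\qquad k(0,\xi)=p(\xi)\quad(\xi>0)$$

has a solution that tends to a constant $k_\infty$. The average $\langle(1+\xi^2)(k-k_\infty)^2\rangle$ is bounded and decays faster than any power of $Y$. For $p=\xi$, the limit is the viscous slip constant $\zeta\simeq1.437$. For $p=(\xi^2-1)/2$, it is the thermal creep constant $\sigma\simeq0.766$.

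We follow the Onsager route. Let $g$ solve Eq. (5) with $G=1$, and write $m_i=\langle\xi^ig\rangle$. In the well, the moment equations are

$$m_1=-j,\qquad m_2'=j/\ell_W,\qquad u+\ell_W=m_2+\ell_Wm_3', \tag{13}$$

where $j(y)=j_0-y$ and $j_0=\lambda+D=N/\rho_W$.

The flux $W=\rho\langle\xi(H-\frac12)g\rangle$ is continuous at the step and vanishes at the mirror. In the well, it equals $\rho_W[(m_3-m_1)/2-\Delta m_1]$. We multiply Eq. (5) by $\rho(H-\frac12)/\nu$ and integrate over both regions. With Eq. (9), this gives the exact relation

$$NK=-\Delta\rho_W\int_0^\lambda(u+\ell_W)\,dy+\ell_WW(0)+(\ell-\ell_W)W(\lambda). \tag{14}$$

It remains to estimate the moments at the two ends of the well.

*At the step.* Put $\gamma=g-u+\xi j$. Equation (10) implies $\int_0^\lambda\langle\gamma^2\rangle\,dy\le C\ell$. Moreover,

$$m_3=-3j+\langle\xi^3\gamma\rangle,\qquad m_3'=1-\langle\xi^2\gamma\rangle/\ell_W.$$

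On the interval $(\lambda-\ell,\lambda)$, the Cauchy–Schwarz inequality therefore bounds both the mean of $|m_3|$ and the total variation of $m_3$ by a constant. Hence $m_3(\lambda^-)$ and $W(\lambda)$ are $O(1)$.

*At the wall.* We apply Eq. (6) with $k=k(y/\ell_W,\xi)$. Since $g(0,\xi)=0$ for $\xi>0$, we obtain, for any $0<y<\lambda$,

$$\langle\xi\,p(|\xi|)\,g\rangle_{y=0}=-k_\infty j_0+\langle\xi g(k^\dagger-k_\infty)\rangle_y-\int_0^y\langle k-k_\infty\rangle\,dy'.$$

The integral is $O(\ell)$. Equations (8) and (10) give $\int_0^\lambda\langle g^2\rangle\,dy=O(\ell^{-2})$. After averaging over $\lambda/2<y<\lambda$, the middle term is thus smaller than any power of $\ell$. The two choices of $p$ yield

$$m_2(0)=\zeta j_0+O(\ell),\qquad \tfrac12\left[m_3(0)-m_1(0)\right]=-\sigma j_0+O(\ell).$$

Integrating Eq. (13), we now find

$$\int_0^\lambda(u+\ell_W)\,dy=\frac{\lambda^2(2\lambda+3D)}{6\ell_W}+\zeta\lambda j_0+O(\ell).$$

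We substitute these estimates in Eq. (14) and use $\ell-\ell_W=O(|\Delta|\ell)$.

**Result 2.** *For the BGK gas with $\kappa=\rho^\alpha$ and a square-well potential, uniformly for $|\Delta|\le\Delta_0$,*

$$K=-\frac{\Delta\lambda^2(2\lambda+3D)}{6\ell_W(\lambda+D)}-\zeta\Delta\lambda-\sigma\ell+O\left(|\Delta|\ell+\ell^2\right). \tag{15}$$

The second term shows that the order of the error in Result 1 is optimal.

### E. Comparison with Derjaguin's method

For $\lambda\ll D$, the first term of Eq. (15) becomes Derjaguin's value, $-\Delta\lambda^2/(2\ell_W)$. Wall slip multiplies this value by $1+2\zeta\ell_W/\lambda$. The third term is Maxwell's creep. It becomes significant for weak potentials, and it opposes Derjaguin's term when the wall is repulsive.

For a barrier of height $E_b=-\Delta$, the two terms balance at

$$E_c=\frac{2\sigma}{1-\lambda/(3h)}\left(\frac{\ell}{\lambda}\right)^2. \tag{16}$$

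More precisely, Eq. (15) shows that, for small $\ell$ and a suitable constant $C$,

- $K<0$ for $0\le E_b\le E_c(1-C\ell)$;
- $K>0$ for $E_c(1+C\ell)\le E_b\le\Delta_0$.

This locates analytically, for a square barrier, the kind of reversal seen numerically in Ref. [10].

## IV. Results at arbitrary mean free path

We keep the BGK operator and return to a general potential, with no restriction on $\ell$.

### A. Tracer dynamics

Equation (5) can be solved with a tracer particle. The tracer moves in the potential $U$, is reflected at $y=h$ and is absorbed at $y=0$. At rate $\nu$ it collides and receives a new Maxwellian velocity.

If $\tau$ is the absorption time, the backward equation of this process shows that $g(y,-\xi)=\mathbb E_{y,\xi}\int_0^\tau G\,dt$. For a tracer that starts at $y$ with a Maxwellian velocity, the velocity profiles per unit $X$ are therefore

$$u_T(y)=\mathbb E\int_0^\tau\left(H-\tfrac12\right)dt,\qquad u_{\rm ex}(y)=\mathbb E\int_0^\tau U\,dt. \tag{17}$$

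We take $y_0=y$ to be a point where $U$ is continuous. Let $y_1,\dots,y_n$ be the collision points, and let $H_i$ be the energy on the flight that starts at $y_i$. Each flight reaches the wall with a probability that is bounded below. Hence $n$ has a geometric tail, and the expectations below converge.

Now let the rate be constant, $\nu=1/\ell$. The expected time integral of an observable is $\ell$ times the expected sum of its values just before the collisions. Thus

$$u_T=\ell\,\mathbb E\sum_{i=0}^{n-1}\left(H_i-\tfrac12\right),\qquad u_{\rm ex}=\ell\,\mathbb E\sum_{i=1}^{n}U(y_i).$$

The event $n\ge i$ is decided before the velocity at $y_i$ is drawn, and that velocity has mean kinetic energy $\frac12$. It follows that

$$\mathbb E\sum_{i=0}^n\left(H_i-\tfrac12\right)=\mathbb E\sum_{i=0}^nU(y_i).$$

Combining these relations, we obtain

$$u_T(y)=u_{\rm ex}(y)+\ell\left[U(y)+\tfrac12-\mathbb E H_n\right]. \tag{18}$$

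The error of the excess-enthalpy route is thus fixed by the mean energy with which the tracer reaches the wall.

### B. Energy at absorption

Two effects compete. Fast particles are more likely to reach the wall before their next collision, but an attractive potential turns slow particles back towards the wall. Let $y_*=\min_{0\le i\le n}y_i$. We shall prove that, for every potential,

$$\mathbb E H_n>\tfrac12+\mathbb E\,U(y_*). \tag{19}$$

We first cut the path at its successive minima, as in the ladder decomposition of a random walk [17]. Call $i$ a record if $y_i<y_{i'}$ for all $i'<i$, counting $i=0$ as a record. Exactly one record is followed by no collision closer to the wall, and it lies at $y_*$. The strong Markov property gives

$$\mathbb E\left[H_n-U(y_*)-\tfrac12\right]=\mathbb E\sum_{\text{records }i}\Phi(y_i).$$

Here $\Phi(Y)$ is the expectation of $H_n-U(Y)-\frac12$ for a Maxwellian start at $Y$, with zero assigned to paths that collide in $(0,Y)$. Almost surely, no collision occurs at a jump of $U$. It therefore suffices to show that $\Phi(Y)>0$ at each point $0<Y<h$ where $U$ is continuous.

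Fix such a point. Let $z$ denote the kinetic energy at $Y$, and let $\pi(dz)=e^{-z}dz$ be the flux measure. The initial direction is inward (towards the wall) or outward with equal probability. The initial energy has density $q(z)=z^{-1/2}/\Gamma(\frac12)$ with respect to $\pi$. Note that $q$ is decreasing.

*The outer region.* A tracer that leaves $Y$ outward returns almost surely. Let $R(z,dz')$ be the law of its kinetic energy on first return.

The measure $\pi(dz)R(z,dz')$ is symmetric. Indeed, take the source-free solutions on $(Y,h)$ with bounded incoming data $p$ and $\tilde p$. Their outgoing values are $Rp$ and $R\tilde p$. The flux in Eq. (6) is constant and vanishes at the mirror, so $\int pR\tilde p\,d\pi=\int\tilde pRp\,d\pi$.

As a consequence,

$$\int\omega\,(Rk-k)\,d\pi=-\frac12\iint\left[\omega(z)-\omega(z')\right]\left[k(z)-k(z')\right]\pi(dz)R(z,dz'). \tag{20}$$

The right-hand side is nonnegative whenever $\omega$ and $k$ are oppositely ordered. The integrals used below converge because the mean return energy is at most $z+C$.

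*The inner region.* Put $z_*=\sup_{y<Y}U(y)-U(Y)\ge0$. An inward tracer with $z>z_*$ reaches the wall without collision with probability

$$Q(z)=\exp\left(-\int_0^Y\frac{\nu\,dy}{\sqrt{2\,[z+U(Y)-U(y)]}}\right),$$

which is strictly increasing in $z$. An inward tracer with $z<z_*$ cannot reach the wall on that flight. It returns to $Y$ without collision with some probability $\Theta(z)\le1$, and with the same energy. We set $Q=0$ below $z_*$ and $\Theta=0$ above $z_*$.

*Counting the passages.* Define

$$O_0=q,\qquad I_i=q+RO_i,\qquad O_{i+1}=q+\Theta I_i.$$

These functions are integrable and increase with $i$. By the symmetry of $R$, the limit $I$ of the $I_i$ has a direct meaning: $\frac12I\,d\pi$ is the expected number of inward departures from $Y$ before absorption or a collision in $(0,Y)$. Therefore

$$\Phi(Y)=\frac12\int\left(z-\tfrac12\right)QI\,d\pi. \tag{21}$$

If $z_*\ge\frac12$, this is positive. Otherwise, put $\omega(z)=\max(z,z_*)-\frac12$.

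The functions $\omega$ and $O_i$ are oppositely ordered. Above $z_*$, $O_i=q$ decreases while $\omega$ increases. Below $z_*$, $O_i\ge q$ exceeds all its values above $z_*$, while $\omega$ takes its minimum, the constant $z_*-\frac12$. For $i\ge1$, Eq. (20) thus gives

$$\int\omega I_i\,d\pi\ge\int\omega q\,d\pi+\int\omega O_i\,d\pi=2\int\omega q\,d\pi-\left(\tfrac12-z_*\right)\int_{z<z_*}\Theta I_{i-1}\,d\pi.$$

Furthermore, $\int\omega q\,d\pi\ge\int(z-\frac12)q\,d\pi=0$. Moving the range $z<z_*$ to the right-hand side, we find

$$\int_{z>z_*}\left(z-\tfrac12\right)I_i\,d\pi\ge\left(\tfrac12-z_*\right)\int_{z<z_*}\left(I_i-\Theta I_{i-1}\right)d\pi\ge0.$$

We combine this with $I_i\ge q$ and the monotonicity of $Q$:

$$\int\left(z-\tfrac12\right)QI_i\,d\pi\ge\int_{z>z_*}\left(z-\tfrac12\right)\left[Q(z)-Q(\tfrac12)\right]q\,d\pi>0.$$

The lower bound does not depend on $i$. We let $i\to\infty$, using monotone convergence on each side of $z=\frac12$. The negative part stays finite because $\frac12\int QI\,d\pi$ is a probability. Hence $\Phi(Y)>0$, which proves Eq. (19).

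### C. Results

Equations (18) and (19) give the following statement.

**Result 3.** *Consider the BGK gas with a constant collision rate and any potential allowed in Sec. III A. For every $\ell>0$ and every point $0<y<h$ where $U$ is continuous,*

$$u_T(y)<u_{\rm ex}(y)+\ell\,\mathbb E\left[U(y)-U(y_*)\right]=\ell\,\mathbb E\left[\sum_{i=0}^nU(y_i)-U(y_*)\right]. \tag{22}$$

*In particular:*

*(a) If $U\le0$, then $u_T(y)<0$ and $K<0$: the gas flows from cold to hot throughout the slit.*

*(b) If $U$ is nonincreasing with distance from the wall, then $u_T(y)<u_{\rm ex}(y)$ and $K<K_{\rm ex}$.*

Part (a) holds because $U(y_*)$ is one of the terms in the sum. It needs no assumption on the shape, depth or range of the attraction. Part (b) holds because $y_*\le y$. For monotone repulsive walls, the excess-enthalpy route therefore always overestimates the flow towards the cold side.

This error can change the sign. Return to the square barrier, with any $0\le\alpha\le1$. Equation (17) gives $K_{\rm ex}>0$ for every $E_b>0$ and every $\ell$. The true coefficient, however, is negative below the threshold of Eq. (16).

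It is also negative for any fixed barrier once $\ell$ is large. To show this, we write

$$u_T=\mathbb E\sum_{i<n}\frac{H_i-\frac12}{\nu(y_{i+1})}.$$

As $\ell\to\infty$, a flight with $H>E_b$ reaches the wall with probability tending to one. A flight with $H<E_b$ is confined to the bulk and always ends in a collision there. A Maxwellian start in the bulk has $H<E_b$ with probability ${\rm erf}\sqrt{E_b}$, and

$$\mathbb E\left[\left(H-\tfrac12\right)\mathbf 1_{H<E_b}\right]=-\frac{\sqrt{E_b}\,e^{-E_b}}{\Gamma(\frac12)}.$$

The geometric tail of $n$ is uniform for $\ell\ge1$, so we may sum the resulting geometric series by dominated convergence:

$$\lim_{\ell\to\infty}\frac K\ell=-\frac{h-\lambda}{N}\,\frac{\sqrt{E_b}\,e^{-E_b}}{\Gamma(\frac12)\,{\rm erfc}\sqrt{E_b}}<0. \tag{23}$$

By Result 1, $K>0$ for small $\ell$. For every square barrier, the flow thus changes direction as the mean free path increases, whereas the excess-enthalpy prediction does not.

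## V. Conclusion

We have derived the thermo-osmotic coefficient of Ref. [1] from kinetic theory with an error bound of optimal order, and have calculated its slip and creep corrections for the BGK gas. The Onsager route is exact. The excess-enthalpy route has the correct hydrodynamic limit, but it gives the wrong direction for weak barriers and for long mean free paths.

For a constant collision rate, attraction drives the gas towards the hot side at every mean free path and for every shape of the potential. Equation (19) does not use the constancy of the rate, but Eq. (18) does. Whether the same sign rule holds for a rate proportional to the density, or for hard spheres, remains open.
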